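\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}

\title{Global stability of boundary layer solutions to one-dimensional Poisson--Nernst--Planck systems: the optimal exponent and the optimal delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson--Nernst--Planck system on $(-1,1)$ with small dielectric parameter $\e$, blocking walls and a Robin condition with coefficient $\gamma$ for the potential. Hsieh and Lin proved $\e$-independent exponential decay to the boundary layer solution in $H^{-1}$, when $\gamma/\sqrt\e$ exceeds a threshold and the perturbation is $O(\sqrt\e)$. We remove both hypotheses. For every $\gamma\ge0$ and all data, the $L^1$ distance to equilibrium is at most $Ce^{-\frac{\pi^2}{4}(t-(1+\theta)T)}$, where $\theta>0$ is arbitrary,
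$$T=\frac{\log(1/\e)}{\log^2\big(\log(1/\e)+\gamma/\e\big)},$$
and $C$ is independent of $\e$, $\gamma$ and the data. The exponent is optimal, and so is the delay: some solutions stay at almost maximal distance from equilibrium until time $(1-\theta)T$. Thus the decay is uniform in $\e$ and in the data exactly when $\gamma\ge\e\exp(c\sqrt{\log(1/\e)})$ for some $c>0$.
\end{abstract}

\section{Introduction}

The Poisson--Nernst--Planck (PNP) system describes ions that diffuse and drift in their own electric field. For a monovalent electrolyte between two flat electrodes, the anion density $n$, the cation density $p$ and the potential $\phi$ satisfy
\begin{equation}\label{pnp}
n_t=(n_x-n\phi_x)_x,\qquad p_t=(p_x+p\phi_x)_x,\qquad \e\phi_{xx}=n-p
\end{equation}
for $x\in(-1,1)$, $t>0$, with
\begin{equation}\label{bc}
n_x-n\phi_x=p_x+p\phi_x=0,\qquad \phi\pm\gamma\phi_x=\pm V\qquad\text{at }x=\pm1 .
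\end{equation}
We fix the voltage $V\ge0$ and a mass $m>0$. The parameter $\e$ is small. The coefficient $\gamma\ge0$ may depend on $\e$ in any way, and $\gamma=0$ is the Dirichlet condition.

Throughout, initial data are nonnegative functions $n_0,p_0\in L^2$ with $\int n_0=\int p_0=m$. Integrals without limits are over $(-1,1)$. The drift is bounded a priori by \eqref{field} below. Hence standard parabolic theory (cf.~\cite{BHN}) gives a unique global solution. It conserves both masses, is continuous in time with values in $L^2$, and is smooth and positive on $[-1,1]\times(0,\infty)$.

The steady state $(n^0,p^0,\psi)$ is given by
$$n^0=\nu e^{\psi},\qquad p^0=\nu e^{-\psi},\qquad \e\psi_{xx}=2\nu\sinh\psi,\qquad \nu=m\Big/\!\int e^\psi,$$
where $\psi$ is odd and satisfies the Robin condition. It has boundary layers of width $\sqrt\e$ (see \cite{LLHLL} and the Appendix). With $d(x)=1-|x|$, we have, uniformly in $\gamma\ge0$,
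\begin{equation}\label{psi}
|\psi|\le Ve^{-cd/\sqrt\e},\qquad \|\psi_x\|_2\le C\e^{-1/4},\qquad \nu=m/2+O(\sqrt\e).
\end{equation}

For fixed $\e$, convergence to equilibrium is classical \cite{BHN,BD}. Hsieh and Lin \cite{HL} obtained an $\e$-independent exponent for \eqref{pnp}--\eqref{bc} in $H^{-1}$. They assume that $\gamma$ is bounded and that $\gamma>C(m,V)\sqrt\e$. For the nonlinear problem they also assume that the initial perturbation is at most $c\sqrt\e$ in $H^{-1}$. They single out an $L^1$ estimate with $\e$-independent exponent as a difficulty. A radial analogue, again with a lower bound on $\gamma$, is in \cite{H}.

Abdo and Lee \cite{AL} found an $\e$-independent rate under homogeneous Neumann conditions, where there is no boundary layer. Abdo \cite{A} treats boundary layers in dimensions two to four, when species of both signs are in contact with reservoirs. His $\e$-independent rate holds after a time that depends on $\e$ and on the solution and is not estimated. Sharp asymptotic rates are known for PNP with confinement \cite{Li}, and for a modified system near a constant state \cite{HKLL}. Depletion of the bulk by strongly charged layers, which causes the delay found below, was studied by formal asymptotics in \cite{BTA}.

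\subsection{Main Results}

Put
$$N=\int_{-1}^xn,\quad P=\int_{-1}^xp,\quad Q=N-P,\quad \eta=n+p,\quad E=\phi_x,\quad \sigma=\e E(1)=\e E(-1).$$
A tilde denotes the difference from the steady value, so $\tilde n=n-n^0$, $\tilde E=E-\psi_x$, and so on. We measure perturbations by
$$I=\int(\tilde N^2+\tilde P^2),\qquad
\F=\int\Big(n\log\frac n{n^0}+p\log\frac p{p^0}+\frac\e2\tilde E^2\Big)+\frac\gamma\e\tilde\sigma^2 .$$
The quantity $I^{1/2}$ is equivalent to $\|\tilde n\|_{H^{-1}}+\|\tilde p\|_{H^{-1}}$ \cite[Appendix I]{HL}, and $\F$ is the relative free energy. Pinsker's inequality gives
\begin{equation}\label{pinsker}
cI^{1/2}\le\|\tilde n\|_1+\|\tilde p\|_1\le 2\sqrt{m\F}.
\end{equation}
The constants $c,C,\e_0$ depend only on $m$, $V$ and, where these occur, the parameters $\theta$ and $A$. They never depend on $\e$, $\gamma$ or the data. All statements are for $0<\e<\e_0$ and all $\gamma\ge0$.

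\medskip\noindent{\bf Linear Stability}

\begin{theorem}\label{lin}
The spectral gap $\lambda=\lambda(\e,\gamma)$ of the problem linearized at $(n^0,p^0,\psi)$ satisfies
$$\pi^2/4\le\lambda\le\pi^2/4+C\sqrt\e .$$
Solutions of the linearized problem with $\int\tilde n=\int\tilde p=0$ obey $I(t)\le e^{2V}I(0)e^{-2\lambda t}$.
\end{theorem}

\noindent{\bf Nonlinear Stability}\medskip

Set
$$L=\log(1/\e),\qquad W=L+\gamma/\e,\qquad T=L/(\log W)^2 .$$
The quantity $W$ is the order of the voltage across the layers when they hold all the ions.

\begin{theorem}\label{main}
Let $0<\theta\le1/2$ and $t_d=(1+\theta)T$. Every solution satisfies, for all $t\ge0$,
\begin{equation}\label{decay}
\|\tilde n(t)\|_1+\|\tilde p(t)\|_1\le Ce^{-\lambda(t-t_d)},\qquad \F(t)\le C\F(0)e^{-2\lambda(t-t_d)} .
\end{equation}
If $\|Q(0)\|_\infty\le(1-\theta)m$, then \eqref{decay} holds with $t_d=0$. For each $\e$ and $\gamma$ there is a solution with $I(t)^{1/2}\ge c_{\e,\gamma}e^{-\lambda t}$ for large $t$, where $c_{\e,\gamma}>0$.
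\end{theorem}

One always has $\|Q(0)\|_\infty\le m$, with equality only if a point separates all anions from all cations. So any other fixed data relax without delay. So do all data in an $H^{-1}$ ball of small $\e$-independent radius, since the monotonicity of $N$ and the bound $n^0\le C$ give $\|\tilde N\|_\infty^3\le C\|\tilde N\|_2^2$, and likewise for $P$.

In general the delay cannot be shortened. The moment
$$\M=\int\big((1-x)n+(1+x)p\big)$$
is small when the anions are near $1$ and the cations are near $-1$.

\begin{theorem}\label{slow}
Let $0<\theta<1$ and suppose that $T\ge1$. Let $n_0(x)=p_0(-x)=2\e(1-x+\beta)^{-2}$, where $\beta>0$ is fixed by $\int n_0=m$. Then for $0\le t\le(1-\theta)T$,
$$\M(t)\le\e^{\theta/11},\qquad \|\tilde n(t)\|_1+\|\tilde p(t)\|_1\ge4m-C\e^{\theta/22},\qquad I(t)\ge c .$$
\end{theorem}

The $L^1$ distance never exceeds $4m$. Hence, when $T\to\infty$, the worst-case distance falls from $4m-o(1)$ to $o(1)$ at time $(1+o(1))T$. For the Dirichlet condition this time is $\log(1/\e)/(\log\log(1/\e))^2$.

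\begin{corollary}\label{cor}
Let $\gamma=\gamma_\e$. A bound $Ce^{-\alpha t}$ for the perturbation, in $L^1$ or in $H^{-1}$, holds for all data and all small $\e$, with $C,\alpha>0$ independent of both, if and only if
$$\liminf_{\e\to0}\frac{\log(\gamma_\e/\e)}{\sqrt{\log(1/\e)}}>0 .$$
In that case one can take $\alpha=\pi^2/4$.
\end{corollary}

The condition holds whenever $\gamma_\e\ge\e^s$ with $s<1$, and so throughout the range of \cite{HL}. The estimate of \cite{HL} is proportional to $I(0)$. Up to a constant factor, this form also persists for every $\gamma$.

\begin{theorem}\label{small}
There is $c_0=c_0(m,V)>0$ such that $I(0)\le c_0\e$ implies $I(t)\le CI(0)e^{-2\lambda t}$ for all $t\ge0$.
\end{theorem}

We do not know whether, for larger data, $\F$ can be replaced by $I$ on both sides of the second estimate in \eqref{decay}.

The use of primitives and the identity \eqref{lawI} come from \cite{HL}, and the entropy method is as in \cite{BD}. The main new point concerns states in which the layers hold almost all the ions. A reversed field in the bulk then extracts ions at a rate of about $W$ times the smallest bulk density. The released salt reaches the centre within time $\tau$ with weight $e^{-1/(4\tau)}$. Optimizing in $\tau$ gives the growth rate $\log^2W$ for the bulk mass, which has to grow from about $\e$ to order one.

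Section 2 proves Theorem~\ref{lin}, and Section 3 proves the nonlinear results.

\section{Proof of linear stability}

Integrating the Poisson equation and using \eqref{bc}, we get
\begin{equation}\label{field}
\e E=Q+\sigma,\qquad \int E+\frac{2\gamma\sigma}\e=2V,\qquad 2(1+\gamma)\sigma=2\e V-\int Q .
\end{equation}
In particular $|Q|\le m$ and $|\sigma|\le m+\e V$. The perturbations satisfy \eqref{field} with $V=0$. Moreover $\tilde N=\tilde P=0$ at $x=\pm1$, and
\begin{equation}\label{pert}
\tilde N_t=n^0(\tilde N_x/n^0)_x-n^0\tilde E-\tilde n\tilde E,\qquad
\tilde P_t=p^0(\tilde P_x/p^0)_x+p^0\tilde E+\tilde p\tilde E .
\end{equation}
The linearized problem omits the last term of each equation. Define
$$Y=\int\Big(\frac{\tilde N^2}{n^0}+\frac{\tilde P^2}{p^0}\Big),\qquad
B=\int\Big(\frac{\tilde n^2}{n^0}+\frac{\tilde p^2}{p^0}+\e\tilde E^2\Big)+\frac{2\gamma}\e\tilde\sigma^2 .$$

\begin{lemma}
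Solutions of \eqref{pert} satisfy
\begin{align}
\tfrac12Y'&=-B-\int\tilde E\Big(\frac{\tilde n\tilde N}{n^0}-\frac{\tilde p\tilde P}{p^0}\Big),\label{lawY}\\
\tfrac12I'&=-\int\Big(\tilde n^2+\tilde p^2+\frac\e2\eta^0\tilde E^2\Big)+\frac{\tilde\sigma}2\int(\eta^0\tilde E+\psi_x\tilde\eta)+\mathcal N,\label{lawI}
\end{align}
where
\begin{equation}\label{cubic}
\mathcal N=-\int\tilde E(\tilde n\tilde N-\tilde p\tilde P)=-\frac\e4\int\tilde\eta\tilde E^2+\frac{\tilde\sigma}2\int\tilde\eta\tilde E .
\end{equation}
For the linearized problem the last terms of \eqref{lawY} and \eqref{lawI} are absent.
\end{lemma}

\begin{proof}
For \eqref{lawY}, multiply \eqref{pert} by $\tilde N/n^0$ and $\tilde P/p^0$, and use
\begin{equation}\label{QE}
\int\tilde Q\tilde E=\e\int\tilde E^2+2\gamma\tilde\sigma^2/\e .
\end{equation}
For \eqref{lawI}, multiply by $\tilde N$ and $\tilde P$. With $H=\tilde N+\tilde P$, we have
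$$2(\tilde n\tilde N-\tilde p\tilde P)=(\tilde QH)_x,\qquad 2(n^0\tilde N-p^0\tilde P)=\eta^0\tilde Q+\e\psi_{xx}H .$$
Substituting $\tilde Q=\e\tilde E-\tilde\sigma$ and integrating by parts gives \eqref{lawI}. Finally,
$\mathcal N=\frac1{2\e}\int\tilde Q_x\tilde QH=-\frac1{4\e}\int\tilde\eta\tilde Q^2$ and $\int\tilde\eta=0$, which gives \eqref{cubic}.
\end{proof}

\subsection{Proof of Theorem~\ref{lin}}

By \eqref{QE}, the linearized operator is the self-adjoint operator associated with the form $B$ on $H^1_0\times H_0^1$ and the norm $Y^{1/2}$. Its resolvent is compact, and
\begin{equation}\label{gap}
\lambda=\min B/Y .
\end{equation}
Thus $Y(t)\le Y(0)e^{-2\lambda t}$. The decay estimate follows because $e^{-V}\le n^0/\nu,\,p^0/\nu\le e^V$. The test pair $\tilde N=\tilde P=\cos(\pi x/2)$ has $\tilde E=0$, so \eqref{psi} gives the upper bound on $\lambda$.

Both $B$ and $Y$ are invariant under $(\tilde N,\tilde P)(x)\mapsto(\tilde P,\tilde N)(-x)$. So there is a first eigenfunction with $\tilde P(x)=\pm\tilde N(-x)$.

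With the plus sign, $\tilde Q$ is odd and $\tilde\sigma=0$. Then \eqref{lawI} gives $\lambda I\ge\int(\tilde n^2+\tilde p^2)\ge\frac{\pi^2}4I$.

With the minus sign, $\tilde N+\tilde P$ is odd. Suppose that $\lambda<\pi^2/4$ in this case along a sequence $\e\to0$, with any values of $\gamma$, and normalize $Y=1$. Then $(\tilde N,\tilde P)$ is bounded in $H_0^1$, and $\|\tilde Q+\tilde\sigma\|_2^2\le\e B\to0$. Along a subsequence, $\tilde Q$ converges uniformly to a constant, which must be zero. So $\tilde N$ and $\tilde P$ converge, uniformly and weakly in $H_0^1$, to the same odd function $f\ne0$. Since $n^0,p^0\to m/2$ pointwise with uniform positive bounds, we get $\int f_x^2\le\frac{\pi^2}4\int f^2$. But odd functions in $H_0^1$ satisfy $\int f_x^2\ge\pi^2\int f^2$. This is a contradiction.\qed

\section{Proof of nonlinear stability}

\subsection{The energy law and estimates at a fixed time}

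Let $j_n=n_x-nE$ and $j_p=p_x+pE$. Define
$$F=\int\Big(n\log n+p\log p+\frac\e2E^2\Big)+\frac\gamma\e\sigma^2-2V\sigma,\qquad \D=\int\Big(\frac{j_n^2}n+\frac{j_p^2}p\Big).$$
By \eqref{field}, $\e\int EE_t=\int E(j_n-j_p)+\sigma'(2V-2\gamma\sigma/\e)$, and therefore $F'=-\D$. Expanding $F$ about the steady state gives $\F=F-F^0$, where $F^0$ is the steady value. Hence $\F'=-\D$. Also $F,F^0\ge-C$.

The current $J=j_n-j_p$ and the pressure $\Pi=\eta-\frac\e2E^2$ satisfy
\begin{equation}\label{JP}
Q_t=J=\e E_{xx}-\eta E,\qquad \Pi_x=j_n+j_p,\qquad \eta_t=\Pi_{xx},\qquad \int\frac{J^2}\eta\le\D,\qquad\int\frac{\Pi_x^2}\eta\le\D .
\end{equation}
We shall often use $\e|E_x|\le\eta$.

The substitution $(n,p,\phi,V)\mapsto(p,n,-\phi,-V)$ changes the signs of $Q$ and $\sigma$ and preserves $F$, $\F$ and $\D$. The estimates below depend only on $|V|$, so we may use this symmetry freely.

Write $f_\pm=\max(\pm f,0)$. The \emph{reversed field} is $R=E_-$ if $\sigma\ge0$, and $R=E_+$ if $\sigma<0$. Set
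$$h=\int R,\qquad b=1+(\D/\e)^{1/3},\qquad q=\|Q\|_\infty,\qquad\kappa=m-q,\qquad a=\kappa+\e b .$$

\begin{lemma}\label{static}
At every $t>0$ the following hold.

(a) $\int\eta R^2\le\D$, $\|R\|_\infty\le Cb$ and $|q-|\sigma||\le C\e b$. If $\sigma\ge0$, then $Q\le C\e b$.

(b) We have
\begin{gather*}
\|E\|_1+\gamma|\sigma|/\e\le C(1+h),\qquad \|\eta\|_\infty+\sigma^2/\e\le Ce^{Ch}(1+\sqrt\D),\\
|F|+\F\le C\big(1+h+\log(1+\D)\big)\le Cb .
\end{gather*}

(c) $|E(x)|\le C(b+1/d(x))$.
\end{lemma}

\begin{proof}
Assume $\sigma\ge0$.

(a) Let $f=E_-$ or $f=(E-\sigma/\e)_+$; both vanish at $\pm1$. Testing $J=\e E_{xx}-\eta E$ with $f$ gives $\int\eta f^2\le|\int Jf|$, so $\int\eta f^2\le\D$. Hence $f^3\le3\int f^2|f_x|\le3\D/\e$. This means $-\sigma-C\e b\le Q\le C\e b$. Also $q\ge\frac12|\int Q|\ge\sigma-\e|V|$.

(b) The first bound follows from $\int E_++2\gamma\sigma/\e=h+2V$. Choose $y$ with $n(y)=m/2$. Since $(ne^{-\phi})_x=e^{-\phi}j_n$ and $\int|j_n|\le\sqrt{m\D}$,
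\begin{equation}\label{boltz}
\big|n(x)e^{\phi(y)-\phi(x)}-m/2\big|\le e^{\|E\|_1}\sqrt{m\D}.
\end{equation}
The same argument applies to $p$, and this bounds $\eta$. Next,
$$\sigma^2/\e=\e E(1)^2\le\e\min E^2+2\int\eta|E|\le\e\|E\|_1^2+2\|\eta\|_\infty\|E\|_1 .$$
Finally, $|\e E|\le C$ gives $F\le2m\log\|\eta\|_\infty+C(1+h)$.

(c) For $0<r\le1/2$ put $\xi=\min(1,d/r)$, $X=\int\xi^6\eta E^2$ and $Z=\max\xi^2|E|$. Test $J$ with $\xi^6E$. Since $(\xi^6)_{xx}\le30r^{-2}\xi^41_{\{d<r\}}$ as measures, we get $X\le\sqrt{X\D}+C\e Z^2/r$. Thus $X\le\D+C\e Z^2/r$.

By (a) and (b), $|E(x_0)|\le Cb$ at some $x_0\in[-\frac12,\frac12]$. Between $x_0$ and any $x$ we have $\xi\ge\xi(x)$. Therefore
$$Z^3\le Cb^3+3X/\e\le Cb^3+CZ^2/r,$$
so $Z\le C(b+1/r)$. Take $r=\min(d(x),1/2)$.
\end{proof}

By (b), $\F'\le-c\e\F^3$ whenever $\F\ge C$. So every solution satisfies
\begin{equation}\label{univ}
\F(t)\le C+C(\e t)^{-1/2}.
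\end{equation}

The next lemma describes the layers in terms of $a$. It compares $F$ with the energy of two fully charged Gouy--Chapman layers,
$$F_*=2\int_0^m\log\frac{u^2}{2\e}\,du+2m+\frac\gamma\e m^2-2Vm .$$

\begin{lemma}\label{layers}
(a) For $0<r<1$, the masses $S_-=\int_{-1}^{-1+r}\eta$ and $S_+=\int_{1-r}^1\eta$ satisfy
$$|S_\pm-q|\le C\big(r(a+\sqrt{a\D})+\e b+\e/r\big).$$

(b) $F\ge F_*+\frac\e2\int E_-^2-CW(|m-\sigma|+\e)$.

(c) If $\min Q\le-m/2$, then $|F-F_*|\le C(aW+\sqrt{a\D})$.
\end{lemma}

\begin{proof}
(a) Assume $\sigma\ge0$. In general,
\begin{equation}\label{moment}
\M=\int(m+Q)=2(m-\sigma)-2\gamma\sigma+2\e V .
\end{equation}
So Lemma~\ref{static}(a) gives $\M+|m-\sigma|\le Ca$. We have $\int_{-1}^{1/2}n\le2\M$, hence $n(y)\le4\M$ for some $y\in[0,\frac12]$. For $x\le0$,
\begin{equation}\label{coion}
n(x)\le n(y)+\int_x^y(nR+|j_n|)\le C(a+\sqrt{a\D}).
\end{equation}
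The same bound holds for $p$ on $[0,1]$. Now $S_-=(2N+\sigma-\e E)(-1+r)$, and Lemma~\ref{static}(a),(c) give the claim. The proof for $S_+$ is the same.

(b) Put $k=|m-\sigma|$, $u=N$ and $v=m-P$. Then $\e E\ge u+v-k$, so
$$(\e E_+)^2\ge(u-k)_+^2+(v-k)_+^2 .$$
Apply $n\log n\ge n\log G+n-G$ with $G=\e+(u-k)_+^2/2\e$. Since $n=u_x$,
$$\int\Big(n\log n+\frac{(u-k)_+^2}{2\e}\Big)\ge\int_0^m\log\Big(\e+\frac{(u-k)_+^2}{2\e}\Big)du+m-2\e
\ge\int_0^m\log\frac{u^2}{2\e}\,du+m-CL(k+\e).$$
The last step uses $|\log(\e+s_+^2/2\e)|\le CL$ for $s\le m$. Add the analogous inequality for $p$ and $v$. The remaining terms of $F$ and $F_*$ differ by at most $CWk$.

(c) If $\sigma<0$, Lemma~\ref{static}(a) and the symmetry force $\e b\ge c$. Then $a\ge c$ and $\sqrt{a\D}\ge cb$, so the bounds $|F|\le Cb$ and $|F_*|\le CW$ suffice.

Let $\sigma\ge0$. The lower bound follows from (b). For the upper bound, put $\Theta=a+\sqrt{a\D}$. We have $\e b^2=\sqrt{\e b\cdot\e b^3}\le C\Theta$. Hence \eqref{coion} and Lemma~\ref{static}(c) give $|\Pi(0)|\le C\Theta$. Moreover,
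$$\Big|\int\Pi-2\Pi(0)\Big|\le\int d\,|\Pi_x|\le\sqrt{\M\D}.$$
Thus $\frac\e2\int E^2=2m-\int\Pi\le2m+C\Theta$.

We next show that $n\le(N+Ca)^2/2\e$. Note that $\e\le a$ and $\D\le a^3/\e^2$, so $\Theta\le2a^2/\e$. For $x\le0$ the claim is then \eqref{coion}. For $x\ge0$ we have $-Ca\le\e E(x)\le\e E(0)+N\le N+Ca$, and
$$\Pi(x)\le\Pi(0)+\sqrt{\D(N+\M)}\le Ca(N+a)/\e .$$
The claim follows from $n\le\Pi+\frac\e2E^2$. Consequently
$$\int n\log n\le\int_0^m\log\frac{(u+Ca)^2}{2\e}\,du\le\int_0^m\log\frac{u^2}{2\e}\,du+CaL .$$
The same holds for $p$, and (c) follows.
\end{proof}

While the free energy is large, $q$ is almost nonincreasing.

\begin{lemma}\label{mono}
There is $A_0=A_0(m,V)$ such that, if $\F\ge A\ge A_0$ on $[t,t']$, then
$$q(t')^3-q(t)^3\le C\e\int_t^{t'}\D,\qquad q(t')-q(t)\le Ce^{-cA}.$$
Here $c$ and $C$ do not depend on $A$.
\end{lemma}

\begin{proof}
The function $q$ is locally Lipschitz for positive times. Consider a time at which $q'$ exists and is positive. Choose $s=\pm1$ and an interior point $x_0$ with $sQ(x_0)=q$. Then $q'=sQ_t(x_0)\le-s\eta E(x_0)$.

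Since $sE$ is maximal at $x_0$, it is negative everywhere. Hence $h=0$, $|E(x_0)|=\min|E|\le C$ and $q\le|\sigma|$. Lemma~\ref{static}(b) now gives, for large $A_0$,
$$\sqrt\D\ge e^{c\F},\qquad q'\le C\sqrt\D,\qquad q^2\le C\e\sqrt\D .$$
So $(q^3)'\le C\e\D$ and $q'\le C\D e^{-c\F}$ almost everywhere. Integrate, using $\F'=-\D$.
\end{proof}

\subsection{Solutions with bounded free energy}

\begin{proposition}\label{local}
For every $A>0$, if $\F(0)\le A$, then $\F(t)\le C\F(0)e^{-2\lambda t}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\rho$ be the maximum of $|\log(n/n^0)|$ and $|\log(p/p^0)|$. The derivatives of $\log(n/n^0)-\tilde\phi$ and $\log(p/p^0)+\tilde\phi$ are $j_n/n$ and $j_p/p$. By \eqref{QE} and \eqref{gap},
$$e^{-\rho}B\le\int\Big(\tilde n\log\frac n{n^0}+\tilde p\log\frac p{p^0}+\tilde Q\tilde E\Big)=-\int\Big(\frac{\tilde Nj_n}n+\frac{\tilde Pj_p}p\Big)\le\sqrt{\D e^\rho B/\lambda}.$$
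Taylor's formula gives $\F\le\frac12e^\rho B$. Therefore
\begin{equation}\label{rho}
\D\ge2\lambda e^{-4\rho}\F .
\end{equation}

\emph{Step 2.} We show that $\rho\le C\sqrt\D$ if $\F\le A$ and $\D\le d_0$, where $d_0$ is a small constant.

The entropy bound implies that $\{d<\e^{1/3}\}$ carries mass at most $C/L$. So $\eta\ge m/2$ at some point with $d\ge\e^{1/3}$. At that point $\e E^2\le C\e^{1/3}$, by Lemma~\ref{static}(c). The oscillation of $\Pi$ is at most $\sqrt{2m\D}$, so $\eta\ge\Pi\ge m/4$ everywhere. Then Lemma~\ref{static}(a),(b) give $h\le C$ and $\|E\|_1\le C$.

By \eqref{boltz}, $\rho\le C$, and there are constants $\alpha,\alpha'$ with
$$\log(n/n^0)=\tilde\phi+\alpha+O(\sqrt\D),\qquad\log(p/p^0)=-\tilde\phi+\alpha'+O(\sqrt\D).$$
By \eqref{rho} and \eqref{pinsker}, both left sides are $O(\sqrt\D)$ in $L^1$. Hence $\alpha+\alpha'=O(\sqrt\D)$.

Put $f=\tilde\phi+\alpha$. Then $\e f_{xx}=\tilde n-\tilde p$ has the strict sign of $f$ wherever $|f|>C\sqrt\D$. Also
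$$f_x(1)=f_x(-1),\qquad f(1)-f(-1)=-2\gamma f_x(1).$$
Suppose that $\max f>C\sqrt\D$. The maximum is at an endpoint, and by reflection we may take this to be $1$. Strict convexity there gives $f_x(1)>0$. But then $f(-1)\ge f(1)$ and $f_x(-1)>0$, a contradiction. The minimum is treated in the same way. So $\rho\le C\sqrt\D$.

\emph{Step 3.} If $\F\le A$, then $\D\ge2\lambda e^{-C\sqrt\F}\F$. Indeed, we may assume $\D<2\lambda\F$. If $\D\le d_0$, use Steps 1 and 2. Otherwise $\F\ge d_0/2\lambda$ and $\D\ge d_0\F/A$, which suffices for large $C$.

It follows first that $\F(t)\le Ae^{-ct}$. Then $\F'\le-2\lambda(1-Ce^{-ct/2})\F$, which proves the proposition.
\end{proof}

\subsection{Refilling of the bulk}

The next lemma says that salt released from the layers soon makes the whole bulk conducting, so that the reversed voltage $h$ becomes small.

\begin{lemma}\label{key}
Let $0<\theta\le1/2$ and $\Lambda\ge\Lambda_0(m,V,\theta)$. Put $\tau=1/(4\log\Lambda)$, and let $\T=[t_*-4\tau,t_*+(1+\theta)\tau]\subset(0,\infty)$. Let $K>0$ and $U\ge1$ satisfy $\omega:=K/(\e U^2)\ge\Lambda^{75}$. Suppose that

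(i) $\kappa\le K$ on $\T$, and $\kappa(t_*)\ge K/\Lambda$;

(ii) $\int_\T\D\le KU$;

(iii) $q(t')-q(t)\le K\omega^{-1/3}\Lambda^{-5}$ for all $t<t'$ in $\T$.

\noindent Then at some time in $\T$,
$$\D\le CKU/\tau,\qquad h\le C\big(\Lambda\sqrt{U/\tau}+U/\Lambda\big).$$
\end{lemma}

\begin{proof}
\emph{Step 1: scales.} Put
$$z=1+\frac\D{KU},\qquad r_0=\omega^{-2/5}U^{-1},\qquad r_1=\omega^{-1/3}\Lambda^{-2},\qquad l=1-r_0 .$$
Then $\int_\T z\le2$ and $r_0\le r_1$. On $\T$ we have $b\le2U(\omega z)^{1/3}$, $\e b\le2K\omega^{-2/3}z$, $a\le3Kz$ and $\sqrt{a\D}\le2KUz$.

Let $\hat q(t)$ be the minimum of $q$ over the times in $\T$ up to $t$. It is Lipschitz and nonincreasing. Take $S_\pm$ with $r=r_0$, and put $\ell_\pm=S_\pm-\hat q$. Lemma~\ref{layers}(a), hypothesis (iii) and Lemma~\ref{static}(c) give
\begin{equation}\label{errs}
|\ell_\pm|\le CK\omega^{-2/5}z+K\omega^{-1/3}\Lambda^{-5}\le CKr_1\Lambda^{-3}z,\qquad
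\max_{[-l,l]}\e E^2\le CK\omega^{-1/5}z .
\end{equation}

\emph{Step 2: a lower bound for the density.} Divide $[-l+r_1,l-r_1]$ into equal cells $X_j$ of length $r\in[r_1^3/2,r_1^3]$. For a given cell, choose a smooth $\chi\ge0$ supported in it, with $\int\chi=1$, $\chi\le C/r$ and $\|\chi_{xx}\|_1\le C/r^2$. Let $\chi_s$ be the Neumann heat flow of $\chi$ on $[-l,l]$. For $s\le1$, the method of images gives
$$\|\partial_x^2\chi_s\|_1\le\frac C{s+r^2},\qquad\chi_s(\pm l)\le\frac C{r_1},\qquad|\partial_s\chi_s(\pm l)|\le\frac C{(s+r_1^2)^{3/2}} .$$
The Neumann kernel dominates the Gaussian one, and we may assume $24\pi\tau\le1$. Hence
\begin{equation}\label{heat}
\chi_s\ge1/\Lambda\quad(4\tau\le s\le6\tau),\qquad\chi_s(l)+\chi_s(-l)\ge1/\Lambda\quad(\tau\le s\le6\tau).
\end{equation}

Fix $t_0\in[t_*-4\tau,t_*-3\tau]$ with $z(t_0)\le2/\tau$, and let $t\in[t_*+\tau,t_*+(1+\theta)\tau]$. By \eqref{JP},
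$$\frac d{ds}\int_{-l}^l\eta(s)\chi_{t-s}=-\sum_\pm S_\pm'(s)\chi_{t-s}(\pm l)-\frac\e2\int_{-l}^lE(s)^2\,\partial_x^2\chi_{t-s}.$$
Integrate over $[t_0,t]$, write $S_\pm=\hat q+\ell_\pm$, and integrate the $\ell_\pm$ terms by parts in time. Since $\hat q'\le0$ and $\chi(\pm l)=0$, \eqref{errs} and \eqref{heat} yield
$$\int\eta(t)\chi\ge\frac1\Lambda\Big(\int_{-l}^l\eta(t_0)+\hat q(t_0)-\hat q(t_*)\Big)-\frac{CK}{\Lambda^3\tau}-CKg(t),$$
where
$$g(t)=\int_{t_0}^t\Big(\frac{r_1\Lambda^{-3}}{(t-s+r_1^2)^{3/2}}+\frac{\omega^{-1/5}}{t-s+r^2}\Big)z(s)\,ds .$$
Because $\int_{-l}^l\eta=2(m-\hat q)-\ell_+-\ell_-$, the expression in parentheses in the lower bound is at least $\kappa(t_*)-CK\Lambda^{-3}/\tau$.

The function $g$ does not depend on the cell. Its time integral is at most $C(\Lambda^{-3}+\omega^{-1/5}\log\omega)\le C\Lambda^{-3}$. So we can choose $t$ with $z(t)\le C/\tau$ and $g(t)\le C\Lambda^{-3}/\tau$. For large $\Lambda_0$ we conclude that, at this time,
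$$\int_{X_j}\eta\ge crK\Lambda^{-2}\qquad\text{for every }j .$$

\emph{Step 3: the reversed voltage.} Put $\D_j=\int_{X_j}\eta R^2$, so that $\sum\D_j\le\D$. Step 2 bounds $\min_{X_j}R$, and $\e|R_x|\le\eta$ bounds the oscillation of $R^3$. Thus
$$\max_{X_j}R\le C\Lambda\sqrt{\D_j/(rK)}+(3\D_j/\e)^{1/3}.$$
Multiply by $r$ and sum over the at most $2/r$ cells, using H\"older's inequality. The rest of $(-1,1)$ has length at most $4r_1$, and $R\le Cb$ there. We obtain $h\le C\Lambda\sqrt{\D/K}+Cr_1b$. Finally, $r_1b\le CU\Lambda^{-2}\tau^{-1/3}\le CU/\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Given $\theta$, we choose large constants $A$ and $\omega_*$, and then $\e_0$. Let $t_A=\inf\{t:\F(t)\le A\}$. We shall prove that $t_A\le t_d+C$. Then \eqref{decay} follows from Proposition~\ref{local}, \eqref{pinsker} and the monotonicity of $\F$.

\medskip\noindent\emph{Step 1: the depleted stage.} Let $t_1=\min(t_A,\inf\{t:\kappa(t)\ge m/2\})$. On $[0,t_1)$ we have $q>m/2$, while the oscillation of $Q$ is at most $m$. So the sign of $Q$ at the maximum of $|Q|$ cannot change. By symmetry we assume $q=-\min Q$. We need two facts.

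First, let $0<\delta\le1$. If $\kappa\le K$ on $[t,t']\subset[0,t_1)$, where $K\ge\e W^2$ and $t'-t\ge2\delta$, then
\begin{equation}\label{window}
\int_{t+\delta}^{t'-\delta}\D\le CKW\delta^{-2}.
\end{equation}
To see this, put $y=(F-F_*)/(KW)$. Then $a\le CK(1+|y'|)^{1/3}$, and Lemma~\ref{layers}(c) gives $|y|\le C(1+|y'|)^{2/3}$. So $y'\le-c|y|^{3/2}$ wherever $|y|\ge C$. Hence $y(t+\delta)\le C\delta^{-2}$ and $y(t'-\delta)\ge-C\delta^{-2}$, which is \eqref{window}.

Second, on $(0,t_1)$,
\begin{equation}\label{drive}
\D\le1/\e\ \Longrightarrow\ h\ge cW .
\end{equation}
Indeed, $\D\le1/\e$ gives $|\sigma|\ge m/4$ by Lemma~\ref{static}(a). Lemma~\ref{static}(b) then bounds both $L$ and $\gamma/\e$ by $C(1+h)$.

Since $h\le Cb$, \eqref{drive} implies $\D\ge c\min(\e W^3,1/\e)$ on $(0,t_1)$. If $\e W^2>1$, this gives $\D\ge c\e^{-1/2}$, and so $t_1\le C$ by \eqref{univ}.

Assume from now on that $\e W^2\le1$, so that $\D\ge c\e W^3$. Apply \eqref{window} with $K=\omega_*\e W^2$. Either $t_1\le C\omega_*$, or there is $s_0\in[2,C\omega_*]$ with $\kappa(s_0)\ge\omega_*\e W^2$. Also, \eqref{window} with $K=\max(m,1)$ and Lemma~\ref{mono} give
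\begin{equation}\label{almost}
q(t')-q(t)\le C\e W\qquad(1\le t<t'<t_1-1).
\end{equation}

Given $s_j\le t_1-3$, put
$$\omega_j=\frac{\kappa(s_j)}{\e W^2}\ge\omega_*,\qquad\Lambda=\min\big(\omega_j^{1/75},W^{(1-\theta)/2}\big),\qquad\tau_j=\frac1{4\log\Lambda},\qquad K=\Lambda\kappa(s_j).$$
We claim that $\kappa(s_{j+1})\ge K$ for some $s_{j+1}\in[s_j,s_j+(1+2\theta)\tau_j]$.

Suppose not. By \eqref{almost}, $\kappa\le K$ on all of $[1,s_j+(1+2\theta)\tau_j]$. We apply Lemma~\ref{key} with $t_*=s_j$ and $U=CW\tau_j^{-2}$. Hypothesis (ii) is \eqref{window} with $\delta=\theta\tau_j$. For large $\Lambda$ we have $\omega=c\Lambda\tau_j^4\omega_j\ge\Lambda^{75}$. Hypothesis (iii) follows from \eqref{almost}, because $\e W\le K/\omega$.

The lemma provides a time at which $\D\le CW^{3/2}\log^3W\le1/\e$ and
$$h/W\le CW^{-\theta/2}(\log W)^{3/2}+C(\log\Lambda)^2/\Lambda .$$
This contradicts \eqref{drive} when $\omega_*$ is large and $\e_0$ is small. The claim is proved.

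In the steps with $\Lambda=\omega_j^{1/75}$, the numbers $\log\omega_j$ grow geometrically, so these steps take total time at most $C$. Each other step multiplies $\kappa\in[\e,m]$ by at least $\Lambda=W^{(1-\theta)/2}$, so there are at most $(L+C)/\log\Lambda$ of them. Therefore
$$t_1\le C+\frac{1+2\theta}{(1-\theta)^2}\,T .$$
Running the argument with a smaller $\theta$ gives $t_1\le t_d+C$. If $\|Q(0)\|_\infty\le(1-\theta)m$, we skip this step and put $t_1=0$.

\medskip\noindent\emph{Step 2: the final discharge.} We show that $t_A\le t_1+C$. If $t_1<t_A$, then $\kappa(t_1)\ge\theta m$. For large $A$, Lemma~\ref{mono} gives $\kappa\ge\theta m/2$ on $[t_1,t_A)$. By \eqref{univ}, at the time $s_0=t_1+C\omega_*$ we have $\e\F(s_0)^2\le1/\omega_*$.

Given $s_j\le t_A-1$, put
$$M_j=\F(s_j),\quad\omega_j=\frac1{\e M_j^2},\quad\Lambda=\min(\omega_j,M_j)^{1/80},\quad\tau_j=\frac1{4\log\Lambda},\quad s_{j+1}=s_j+6\tau_j .$$
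Apply Lemma~\ref{key} with $t_*=s_j+4\tau_j$, $K=m$ and $U=M_j/m$. Then $\omega=m^3\omega_j\ge\Lambda^{75}$, and (i) and (ii) are clear. For (iii), Lemma~\ref{mono} gives
$$q(t')-q(t)\le C(\e M_j)^{1/3}=C(\omega_jM_j)^{-1/3}\le C\omega^{-1/3}\Lambda^{-26}.$$
We get a time in $[s_j,s_{j+1}]$ at which $\D\le CM_j/\tau_j$ and $h\le CM_j/\Lambda$. By Lemma~\ref{static}(b),
$$M_{j+1}\le CM_j/\Lambda\le M_j\Lambda^{-1/2}.$$
While $\omega_j\le M_j$, the numbers $\log\omega_j$ increase geometrically. After that, the numbers $\log M_j\ge\log A$ decrease geometrically. So the process stops, and $\sum\tau_j\le C$. This proves \eqref{decay}.

\medskip\noindent\emph{Step 3: the exponent.} Let $(\zeta_1,\zeta_2)$ be a first eigenfunction with $Y=1$. Take $(\tilde N,\tilde P)=s(\zeta_1,\zeta_2)$ at $t=0$, with $s>0$ small. Put $g=\int(\tilde N\zeta_1/n^0+\tilde P\zeta_2/p^0)$. By \eqref{pert}, \eqref{field}, \eqref{pinsker} and Proposition~\ref{local},
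$$|g'+\lambda g|\le C_{\e,\gamma}\F\le C_{\e,\gamma}s^2e^{-2\lambda t}.$$
Hence $e^{\lambda t}g(t)\to s+O(s^2)\ne0$. Since $|g|\le CI^{1/2}$, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{slow} and Corollary~\ref{cor}}

Since $T\ge1$, we have $L\le W\le e^{\sqrt L}=\e^{-o(1)}$. Here and below, $o(1)$ refers to $\e\to0$ and is uniform in $\gamma$. By \eqref{moment},
\begin{equation}\label{Mk}
|\M-2(m-\sigma)|\le C\e W .
\end{equation}

At $t=0$, put $u=N$ and $v=m-P=u(-\,\cdot\,)$. Then
$$u=\frac{2\e}{1-x+\beta}-\alpha,\qquad n_0=\frac{(u+\alpha)^2}{2\e},\qquad \alpha=\frac{2\e}{2+\beta}\le\e,$$
and $\beta$ is comparable to $\e$. It follows that $\M(0)\le C\e L$ and $|m-\sigma(0)|\le C\e W$. Also $\min(u,v)\le2\e$, so $\int uv\le2\e\M(0)$. Expanding $\e E=u+v-(m-\sigma)$ gives $\frac\e2\int E^2\le2m+C\e W^2$. Since $\int n_0\log n_0=\int_0^m\log\frac{(u+\alpha)^2}{2\e}\,du$, we get
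$$F(0)\le F_*+C\e W^2 .$$

Set
$$\vartheta=\theta/11,\qquad\mu=\frac{\log W}{1-4\vartheta},\qquad K(t)=\e^{1-\vartheta}e^{(\mu^2+1)t}.$$
Then $\M(0)<K(0)$. Suppose that $\M\le K$ on $[0,t']$, where $t'\le T$. We shall show that $\M=o(K)$ on this interval. By continuity, it follows that $\M\le K$ on $[0,T]$.

For $t\le t'$, Lemma~\ref{layers}(b), \eqref{Mk} and H\"older's inequality give
\begin{equation}\label{boot}
\int_0^t\D+\frac\e2\int E_-(t)^2\le CWK(t),\qquad\int_0^t\e b^2\le2\e L+C(\e L)^{1/3}(WK(t))^{2/3}\le\e^{\vartheta/4}K(t).
\end{equation}
Let $0\le\xi\le1$ be smooth, equal to $1$ for $|x|\le1-2\vartheta$ and to $0$ for $|x|\ge1-\vartheta$. The function $\zeta=\xi/\cosh(\mu x)$ satisfies
$$\zeta_{xx}\le\mu^2\zeta+C\mu e^{-(1-2\vartheta)\mu}1_{\{d\ge\vartheta\}},\qquad|\zeta_{xx}|\le C\mu^2 .$$
Put $y(t)=\int_0^t\!\int\zeta\eta$. We use \eqref{JP}, Lemma~\ref{static}(c), \eqref{boot} and the bound $\int_{\{d\ge\vartheta\}}\eta\le\M/\vartheta$. Since $e^\mu=\e^{-o(1)}$, we obtain
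$$y'=\int\zeta\eta(0)+\int_0^t\!\!\int\zeta_{xx}\Pi\le\mu^2y+Ce^{-(1-2\vartheta)\mu}K .$$
Hence $y\le Ce^{-(1-2\vartheta)\mu}K$, and so
$$\int_0^t\!\!\int_{-\vartheta}^\vartheta\eta\le e^{\vartheta\mu}y\le Ce^{-\vartheta\mu}K(t)/W .$$
Now $Q_t=J$, and $m+Q\ge0$ has integral $\M$. The Cauchy--Schwarz inequality and \eqref{boot} therefore give
$$\int_{-\vartheta}^\vartheta(m+Q(t))\le\M(0)+Ce^{-\vartheta\mu/2}K(t)=o(K(t)).$$
Moreover $m-\sigma\le m+Q+\e E_-$, and $\e\|E_-\|_2\le C\sqrt{\e WK}=o(K)$. Averaging over $(-\vartheta,\vartheta)$ gives $m-\sigma\le o(K)$. By \eqref{Mk}, $\M=o(K)$, as required.

For $t\le(1-11\vartheta)T$ we have $(\mu^2+1)t\le(1-3\vartheta)L+T\le(1-2\vartheta)L$. Hence $\M(t)\le\e^\vartheta$. The anions outside $(1-r,1)$ have mass at most $\M/r$, while $n^0\le C$, and similarly for the cations. Taking $r=\e^{\vartheta/2}$ gives the $L^1$ bound. Finally, $\|\tilde N\|_1\ge\int(1-x)n^0-\M\ge c$. This proves Theorem~\ref{slow}.

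The condition of Corollary~\ref{cor} is equivalent to $\limsup_{\e\to0}T<\infty$. It is sufficient by Theorems~\ref{lin} and~\ref{main}, and necessary by Theorem~\ref{slow}.\qed

\subsection{Proof of Theorem~\ref{small}}

By \eqref{field}, $\tilde\sigma^2\le CI$. In \eqref{lawI} and \eqref{cubic} we use
$$\tilde\eta\ge-\eta^0,\qquad \tilde\sigma\int\tilde E=-2\gamma\tilde\sigma^2/\e,\qquad\|\eta^0-2\nu\|_2\le C\e^{1/4},$$
together with \eqref{psi}. This gives
$$I'\le-cB+C|\tilde\sigma|\big(\e^{-1/4}\sqrt B+\e^{-1/2}B\big).$$
So $I'\le-cB+C\e^{-1/2}I$ as long as $I/\e$ is small. If $c_0$ is small, it follows that $I\le CI(0)$ on $[0,\sqrt\e]$ and that $\int_0^{\sqrt\e}B\le CI(0)$. Since $\F\le B$ and $\F$ is nonincreasing,
$$\F(t)\le CI(0)/\sqrt\e\le Cc_0\sqrt\e\qquad(t\ge\sqrt\e).$$

For such $t$, the inequality $\int(\sqrt n-\sqrt{n^0})^2\le\F$ gives $|\tilde N|\le C(\sqrt{d\F}+\F)$, and likewise for $\tilde P$. By \eqref{psi},
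$$\|\psi\tilde N\|_\infty+\|\psi\tilde P\|_\infty\le C\sqrt{c_0\e}.$$

In the last term of \eqref{lawY} we replace $1/n^0$ and $1/p^0$ by $1/\nu$, at a pointwise cost of $C|\psi|$. This produces $\mathcal N/\nu$. To estimate it, use \eqref{cubic}, the identity $\e\tilde E=\tilde Q+\tilde\sigma$, and the bound $-\tilde\eta\le2\nu+C|\psi||\tilde\eta|$, which follows from $-\tilde\eta\le\eta^0\le2\nu+C|\psi|$. We obtain
$$\tfrac12Y'\le-\tfrac12B+C\e^{-1/2}B\big(|\tilde\sigma|+\|\psi\tilde N\|_\infty+\|\psi\tilde P\|_\infty\big).$$
Since $\tilde\sigma^2\le CY$ and $Y(\sqrt\e)\le Cc_0\e$, a continuity argument shows that $Y'\le-B/2$ for all $t\ge\sqrt\e$, provided $c_0$ is small.

Hence $I(t)\le CI(0)$ for all $t$, and $\F(1)\le\int_0^1B\le CI(0)$. For $t\ge1$, apply Proposition~\ref{local} and \eqref{pinsker}.\qed

\section*{Appendix}

We verify \eqref{psi} for all $\gamma\ge0$, following \cite{LLHLL}. The function $\psi$ minimizes the strictly convex functional
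$$\frac\e2\int\psi_x^2+m\log\int e^\psi+m\log\int e^{-\psi}+\frac\e{2\gamma}\sum_\pm(\psi(\pm1)\mp V)^2$$
on $H^1$. For $\gamma=0$, the last term is replaced by the constraints $\psi(\pm1)=\pm V$. The functional is invariant under $\psi(x)\mapsto-\psi(-x)$, so $\psi$ is odd.

If $\psi_x(0)<0$, the equation makes $\psi$ and $\psi_x$ negative on $(0,1]$, contrary to the boundary condition. So $\psi$ is nondecreasing, and $0\le\psi\le V$ on $[0,1]$. Hence $me^{-V}\le2\nu\le m$, and $\e\psi_{xx}\ge2\nu\psi$ on $[0,1]$. Comparison with $V\exp(-\sqrt{2\nu/\e}\,(1-x))$ gives the first bound in \eqref{psi}, and with it the third. The second follows from $\|\psi_x\|_1\le2V$ and $\|\psi_x\|_\infty\le V+\|\psi_{xx}\|_1\le C\e^{-1/2}$.

\end{document}
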